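# A short proof that minimal substitution systems are linearly repetitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Lenz proved that three properties of a substitution dynamical system are equivalent: minimality, linear repetitivity, and the occurrence with bounded gaps of a growing letter that generates the alphabet. We prove their theorem by applying one elementary lemma twice. The proof uses no primitive substitutions, Perron–Frobenius theory or return words. Its only growth estimate is that a substitution multiplies lengths by at most a constant. It allows erasing substitutions and gives an explicit repetitivity constant.

## 1. The theorem

Let $A$ be a finite alphabet and $S:A^*\to A^*$ a morphism. Images of letters may be empty. Write $v\prec w$ if $v$ is a factor (a contiguous subword) of $w$. Put

$$
\mathcal W(S)=\{w : w\prec S^n(a)\text{ for some }a\in A,\ n\ge 0\}.
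$$

Let $\Omega=\Omega(S)$ be the subshift of all sequences in $A^{\mathbb Z}$ whose finite factors lie in $\mathcal W(S)$. Let $\mathcal W(\Omega)$ be the set of finite factors of its elements.

Following [2], we call $\Omega$, with the shift map, a *substitution dynamical system* if $\mathcal W(\Omega)=\mathcal W(S)$ and some letter $e$ satisfies

$$
|S^n(e)|\to\infty,\quad\text{and every letter of }A\text{ occurs in some }S^n(e). \tag{G}
$$

A word $v$ has *bounded gaps* in a set of words if every sufficiently long word of that set contains $v$. The subshift is *minimal* if every orbit is dense. It is *linearly repetitive* if there is a constant $C$ such that $v\prec w$ whenever $v,w\in\mathcal W(\Omega)$ and $|w|\ge C|v|$.

**Theorem** (Damanik–Lenz [2, Theorem 1]). *For a substitution dynamical system $\Omega$, the following are equivalent.*

- (i) *Some letter $e$ satisfying* (G) *has bounded gaps in $\mathcal W(\Omega)$.*
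- (ii) *$\Omega$ is minimal.*
- (iii) *$\Omega$ is linearly repetitive.*

## 2. Previous proofs and what is new

For primitive substitutions, linear repetitivity goes back to Durand [3], Durand, Host and Skau [5], and Solomyak [9]. The standard argument cuts words into blocks $S^n(a)$. It needs the ratio of the longest block to the shortest to stay bounded as $n$ grows, which is usually deduced from the Perron–Frobenius theorem. This ratio is unbounded for minimal substitutions such as Chacon's, $0\mapsto0010$, $1\mapsto1$.

The proofs of the general theorem known to me get around this by constructing a primitive substitution. There are two ways to do so.

1. **Deleting letters.** Damanik and Lenz [2] delete the letters whose iterates stay bounded and prove that the resulting substitution is primitive. They compare its growth with that of $S$ to obtain two-sided bounds $\lambda\theta^n\le |S^n(u)|\le\rho\theta^n$. They then run the block argument on return words to $e$ and on pairs of return words. Five lemmas and a proposition precede this last step.

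2. **Recoding.** Durand [4, Theorem 3] showed that uniformly recurrent morphic sequences are primitive substitutive. Maloney and Rust [6, Theorem 2.1] proved that a minimal substitution subshift is conjugate to a primitive one. Béal, Perrin and Restivo [1, §10] proved this for erasing morphisms too. Linear repetitivity then follows from the primitive case and invariance under conjugacy.

Shimomura [8, Corollary 3.35] extended (ii)⇔(iii) to non-erasing substitutions that need not satisfy the standing assumptions of [2]. He did so through a structure theorem that restores those assumptions.

**What is new here is the proof.** Cutting a word into blocks is the classical idea used in [2, 3, 5]. The change is to measure a word by its *level*, the first $m$ for which it occurs in $S^m(e)$. We show that every word of level greater than $n+p$ contains $S^n(e)$, where $p$ is a constant. This statement involves no lengths, and it applies to both words in the definition of linear repetitivity. We therefore never compare the lengths of different blocks, and no auxiliary substitution is needed. Even for primitive substitutions, this removes a step from the standard argument.

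Section 3 is the whole proof and relies on no cited result.

## 3. Proof of the theorem

### (i) ⇒ (iii)

Put $E_n=S^n(e)$, and let $W$ be the set of factors of the words $E_0,E_1,\dots$. If a letter $a$ occurs in $E_k$, then $S^n(a)\prec E_{n+k}$. Hence (G) gives $W=\mathcal W(S)=\mathcal W(\Omega)$. Define the *level* of $w\in W$ by

$$
h(w)=\min\{m\ge 0: w\prec E_m\}.
$$

Since $e$ has bounded gaps, only finitely many words of $W$ contain no $e$ outside their first and last positions. Let $p$ be the largest level of such a word.

**Lemma.** *If $w\in W$, $n\ge0$ and $h(w)>n+p$, then $E_n\prec w$.*

*Proof.* We have $w\prec S^n(E_{h(w)-n})$, so there is a shortest $x\in W$ with $w\prec S^n(x)$. Applying $S^n$ to $x\prec E_{h(x)}$ gives $w\prec E_{n+h(x)}$. Thus $h(x)\ge h(w)-n>p$. By the choice of $p$, we can write $x=ayb$, where $a,b$ are letters and $y$ contains $e$.

An occurrence of $w$ in $S^n(a)S^n(y)S^n(b)$ must begin in $S^n(a)$ and end in $S^n(b)$. Otherwise the shorter word $yb$ or $ay$ could replace $x$. Hence $E_n\prec S^n(y)\prec w$. ∎

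Now let $v,w\in W$ with $v\not\prec w$. In particular $v$ is nonempty. Let $n$ be least with $|E_n|>|v|$. It exists by (G), and $n\ge1$ because $|E_0|=1$. Apply the lemma twice.

- The word $v$ is too short to contain $E_n$. So $h(v)\le n+p$.
- The word $w$ does not contain $E_{h(v)}$, since it does not contain $v$. So $h(w)\le h(v)+p\le n+2p$.

The words $E_0,\dots,E_{n-1}$ have length at most $|v|$. Each application of $S$ multiplies length by at most $M=\max_{a\in A}|S(a)|\ge 1$. Therefore

$$
|w|\le |E_{h(w)}|\le M^{2p+1}|v|.
$$

This proves (iii) with $C=M^{2p+1}+1$.

### (iii) ⇒ (ii)

By (iii), every element of $\Omega$ contains every word of $\mathcal W(\Omega)$. So every orbit is dense.

### (ii) ⇒ (i)

In a minimal subshift every $v\in\mathcal W(\Omega)$ has bounded gaps. Otherwise, for each $k$ some element of $\Omega$ avoids $v$ on $[-k,k]$. A limit point of these elements avoids $v$ entirely, so its orbit is not dense. Apply this to a letter $e$ satisfying (G), which belongs to $\mathcal W(S)=\mathcal W(\Omega)$.

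This completes the proof of the theorem. ∎

**Example.** For Chacon's substitution take $e=0$. The word $11$ never occurs, so the nonempty words with no interior $0$ are $0,1,00,01,10,010$. All occur in $E_1=0010$. Thus $p=1$ and $M=4$, and every word of $W$ longer than $64|v|$ contains $v$, for each $v\in W$.

## 4. Supplement: removing the standing assumptions

This section is not needed for the theorem. It shows that the same argument gives Shimomura's extension [8], with erasing morphisms allowed. Apart from identifying $W$ with $\mathcal W(\Omega)$, the proof of (i)⇒(iii) used only two facts: the lengths $|E_n|$ are unbounded, and $e$ has bounded gaps in $W$.

**Corollary.** *Let $S:A^*\to A^*$ be any morphism. If $\Omega=\Omega(S)$ is nonempty and minimal, then it is linearly repetitive.*

*Proof.* Call a letter $a$ *growing* if the lengths $|S^n(a)|$ are unbounded, and *bounded* otherwise. A letter is growing exactly when its image contains a growing letter.

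*Case 1: a growing letter $e$ belongs to $\mathcal W(\Omega)$.* By minimality, $e$ has bounded gaps. Each $E_n=S^n(e)$ is nonempty. So for $\omega\in\Omega$, the sequence $S^n(\omega)$ is infinite in both directions, lies in $\Omega$, and contains $E_n$. Thus every $E_n$ belongs to $\mathcal W(\Omega)$.

Conversely, every word of $\mathcal W(\Omega)$ has bounded gaps, so it occurs in a sufficiently long $E_n$. Hence $W=\mathcal W(\Omega)$, and Section 3 applies.

*Case 2: only bounded letters occur in $\Omega$.* We show that $\Omega$ is a periodic orbit, by a known argument going back to Pansiot [7] (see also [6, 8]).

Call a word *bounded* if all its letters are bounded. Suppose that all bounded prefixes and suffixes of the words $S^m(a)$ had length at most some $K$. Take a bounded $w\in\mathcal W(S)$ with $|w|\ge2$, and the least $m$ such that $w\prec S^m(a)$ for some letter $a$. The word $S^m(a)$ consists of at most $M$ blocks $S^{m-1}(b)$, none of which contains $w$. So $w$ meets each block in a prefix or a suffix, and $|w|\le MK$. This is impossible, because $\mathcal W(\Omega)$ contains arbitrarily long bounded words.

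By left–right symmetry, we may therefore assume that there is a growing letter $c$ for which the longest bounded prefixes $P_m$ of $S^m(c)$ become arbitrarily long. For each growing letter $d$, let $f(d)$ be the first growing letter of $S(d)$, and let $u_d$ be the prefix preceding it. By induction,

$$
P_m=S^{m-1}(u_c)\,S^{m-2}(u_{f(c)})\cdots u_{f^{m-1}(c)}.
$$

The sequences $(f^j(c))_j$ and $(S^j(u_d))_j$ are orbits taking finitely many values. So they are periodic from some common index $t$ on, with a common period $q$. The terms of the displayed product thus have uniformly bounded length and, apart from the first $t$ and the last $t$, repeat with period $q$.

Hence $P_m=\alpha_m z_m^{k_m}\beta_m$, where the lengths of $\alpha_m,z_m,\beta_m$ are bounded independently of $m$. Since $|P_m|$ is unbounded, some nonempty word $z$ has all its powers in $\mathcal W(S)$. By minimality, $\Omega$ is the orbit of $\cdots zzz\cdots$. This orbit is linearly repetitive with constant $|z|+1$. ∎
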